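\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
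\title{Global Convergence and Algebraic Rates of Howard Iteration\\for General Controlled Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that Howard policy iteration converges for every uniformly parabolic Bellman equation with bounded measurable coefficients, in any dimension and with no structural condition on the controlled diffusion matrix. Policies are evaluated by maximal $L^p$-viscosity solutions. The values converge uniformly, and their gradients, Hessians, and time derivatives converge in $L^s$ for a small $s>0$. If the diffusion matrices are continuous, the error after $n$ steps is $O(n^{-\beta})$. Under the structural conditions of Miao, who proved Sobolev convergence without a rate, we obtain such a rate in $W^{2,1}_2$. The results extend to entropy regularization. An algebraic rate is the best possible: in every dimension, including one, there is a problem with finitely many constant diffusivities and continuous rewards whose error is at least $cn^{-\gamma}$ for all $n$.
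\end{abstract}

\section{Introduction}
When a controller chooses the covariance of a diffusion, the value function solves a fully nonlinear parabolic Bellman equation. Howard's method \cite{Howard} replaces this equation by a sequence of linear ones, each obtained by freezing the action that is optimal for the previous iterate. It is a form of Newton's method \cite{PB}, and for many discretized equations it converges superlinearly \cite{BMZ,SS}. We ask whether the undiscretized iteration converges, and how fast.

If only the drift is controlled, convergence is at least geometric. This was shown by Kerimkulov, \v Si\v ska, and Szpruch \cite{KSS}, by Ma, Wang, and Zhang \cite{MWZ} with entropy regularization, and by Gomes, Guo, Kim, Tran, and Zhang \cite{GGKTZ} for Newton's method with nonconvex Hamiltonians.

With diffusion control, the policy is a function of the Hessian, and the linear equations have merely measurable leading coefficients. Most results exclude this by hypothesis. Jacka and Mijatovi\'c \cite{JM} assume Lipschitz policies, and Tran, Wang, and Zhang \cite{TWZ} assume that the control has a small effect on the covariance. The quadratic convergence theorem of \cite{GGKTZ} for fully nonlinear equations needs a smooth nonlinearity and a good initial guess. The closest result to ours is that of Miao \cite{Miao}, who allows measurable policies and proves global convergence in $W^{2,1}_2$. His theorem covers dimension one, matrices proportional to a fixed smooth field, and a class of perturbations of scalar matrices.

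Two questions are left open in \cite{Miao}: convergence for general matrices, and the rate for rough policies. The method used there rests on uniform Sobolev estimates for the linear equations. For general matrices such estimates are false \cite{LST}, and the linear equations may even have several solutions \cite{Nad}.

We address both questions. Theorem~\ref{thm:main} proves convergence under uniform ellipticity alone. It gives an algebraic rate for continuous matrices, and a rate in $W^{2,1}_2$ under the hypotheses of \cite{Miao}. Theorem~\ref{thm:slow} shows that no faster type of rate holds in either class. Thus the geometric convergence known for drift control fails for diffusion control, already in one dimension.

From \cite{Miao} we take the idea of using monotonicity and a growth estimate to make the residual small in measure. We avoid his integrability step by noting that the maximum principle involves only a truncation of the residual. The rate comes from Krylov's power-type growth estimate \cite{Kr12}. For the lower bound, we show that oscillations in space and time let the iteration imitate a series--parallel circuit of diodes, and we design circuits that delay convergence. The oscillations are laminates in the sense of \cite{MS}. Recursive delay mechanisms for finite decision problems are due to Friedmann \cite{Fri} and Fearnley \cite{Fea}. In our setting the ellipticity must stay fixed and the final error must stay polynomially large.

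Section~\ref{sec:setting} states the results. Sections~\ref{sec:linear} and~\ref{sec:convergence} prove convergence and the upper bounds, and Section~\ref{sec:entropy} adds entropy regularization. Section~\ref{sec:slow} proves the lower bound. Examples and open questions follow in Sections~\ref{sec:examples} and~\ref{sec:conclusions}.

\section{Stochastic Control and Howard Iteration}\label{sec:setting}
Let $\Omega\subset\R^d$ be a smooth bounded domain, let $Q=(0,T)\times\Omega$, and let $g\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$. Under the action $\alpha\in U$, the state has drift $b^\alpha$ and covariance $2A^\alpha$. The controller earns $f^\alpha$ per unit time, discounts at rate $c^\alpha$, and receives $g$ at exit or maturity. With $\tau$ denoting the remaining time, put
\[
 L^\alpha w=w_\tau-A^\alpha:D^2w-b^\alpha\cdot Dw+c^\alpha w,
 \qquad F(w)=\min_{\alpha\in U}\,(L^\alpha w-f^\alpha).
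\]
The Bellman equation is
\begin{equation}\label{eq:HJB}
 F(u)=0\ \text{ in }Q,\qquad u=g\ \text{ on }\partial_pQ,
\end{equation}
where $\partial_pQ$ is the initial and lateral boundary.

We write $Jw=(w,Dw,D^2w,w_\tau)$, $X_q=W^{2,1}_q(Q)$, and $\norm{\cdot}_q=\norm{\cdot}_{L^q(Q)}$. The functions in $X_q$ with boundary values $0$ and $g$ form the sets $X_q^0$ and $\mathcal X_q$. We fix $p>d+1$. A viscosity solution always means an $L^p$-viscosity solution \cite{CKS}, so that test functions belong to $W^{2,1}_p$.

\begin{assumption}[Coefficients]\label{ass:coeff}
The set $U$ is compact and metrizable. The coefficients are measurable in $(\tau,x)$ and continuous in $\alpha$, the matrices $A^\alpha$ are symmetric, and for some $\nu\in(0,1]$ and $K>0$,
\[
 \nu I\le A^\alpha\le\nu^{-1}I,\qquad |b^\alpha|\le K,\qquad 0\le c^\alpha\le K,\qquad |f^\alpha|\le K.
\]
\end{assumption}

Start from any $u^0\in C^\infty(\overline Q)$ with boundary values $g$. Given $u^n$, let $\alpha_n:Q\to U$ be any measurable minimizer of $L^\alpha u^n-f^\alpha$. Let $u^{n+1}$ be the \emph{largest} viscosity solution of
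\begin{equation}\label{eq:Howard}
 L^{\alpha_n}w=f^{\alpha_n}\ \text{ in }Q,\qquad w=g\ \text{ on }\partial_pQ.
\end{equation}
This solution exists and has a pointwise jet $Ju^{n+1}$ almost everywhere, which determines the next policy (Section~\ref{sec:linear}). If \eqref{eq:Howard} has a solution in $X_p$, it has no other viscosity solution.

The next hypothesis is that of \cite{Miao}. We impose it only where this is stated.

\begin{assumption}[Diffusion structure]\label{ass:structure}
Either $A^\alpha=a^\alpha S$ for a fixed smooth positive definite field $S$ on $\overline Q$, or $\Omega$ is convex and $A^\alpha=a^\alpha I+E^\alpha$ with $\sup|E^\alpha|_F<\underline a$. In both cases $0<\underline a\le a^\alpha\le\overline a$.
\end{assumption}

Under Assumption~\ref{ass:structure} there is $p_*>2$ such that each equation \eqref{eq:Howard} is uniquely solvable in $\mathcal X_{p_*}$, and \eqref{eq:HJB} has a unique solution in $\mathcal X_2$ \cite[Theorem 2.2]{Miao}. We call the iteration that uses these evaluations the \emph{Sobolev iteration}.

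\begin{theorem}[Global convergence and algebraic rates]\label{thm:main}
Let Assumption~\ref{ass:coeff} hold. There is $s=s(d,\nu,K)>0$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The iteration is well defined, $u^1\le u^2\le\cdots$, and there is a viscosity solution $u$ of \eqref{eq:HJB} such that
\[
 \norm{u^n-u}_\infty+\int_Q|Ju^n-Ju|^s\longrightarrow0.
\]
\item Suppose that \eqref{eq:HJB} has a solution in $\mathcal X_p$, as it does when $A^\alpha(\tau,x)$ is continuous on $U\times\overline Q$. Then this solution is $u$, and for $n\ge1$,
\[
 \norm{u^n-u}_\infty+\int_Q|Ju^n-Ju|^s+\norm{L^{\alpha_n}u-f^{\alpha_n}}_{d+1}\le Cn^{-\beta}.
\]
\item Under Assumption~\ref{ass:structure}, the Sobolev iteration and the solution $u\in\mathcal X_2$ satisfy
\[
 \norm{u^n-u}_{X_2}\le Cn^{-\beta},\qquad n\ge1.
\]
\end{enumerate}
The constants $C,\beta>0$ depend on the data but not on the choice of minimizers.
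\end{theorem}

The last term in (ii) measures the suboptimality of the policy $\alpha_n$. For $d\ge2$, Example~\ref{ex:stair} shows that (ii) is false with $s=1$.

\begin{theorem}[Algebraic lower bound]\label{thm:slow}
There are a finite set $U\subset(0,\infty)$ and a number $\gamma<\infty$ with the following property. For all $d\ge1$, $\Omega$, and $T$, there are rewards $f^\alpha\in C(\overline Q)$, smooth for $\tau>0$, and $c>0$ such that Howard iteration for
\begin{equation}\label{eq:model}
 u_\tau=\max_{\alpha\in U}\{\alpha\Delta u+f^\alpha\},\qquad u=0\ \text{ on }\partial_pQ,
\end{equation}
started from $u^0=0$, satisfies
\[
 \norm{u^n-u}_1\ge cn^{-\gamma}\qquad\text{for every }n\ge1.
\]
This holds for every choice of optimal actions, and also for the Sobolev iteration.
\end{theorem}

Equation \eqref{eq:model} satisfies the hypotheses of both (ii) and (iii).

\section{Uniform Estimates for Rough Policy Evaluation}\label{sec:linear}
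Let $\LL$ be the class of operators $Lw=w_\tau-A:D^2w-b\cdot Dw+cw$ with measurable coefficients obeying the bounds of Assumption~\ref{ass:coeff}. Let $\LL'$ be the larger class with constants $\nu/2$ and $K+1$. Denote by $\cL^+w$ and $\cL^-w$ the pointwise maximum and minimum of $Lw$ over $L\in\LL'$. Perturbing $A$ and $b$ in the directions of $-D^2w$ and $-Dw$ gives
\begin{equation}\label{eq:slack}
 \cL^+w\ge Lw+\tfrac\nu2\bigl(|D^2w|+|Dw|\bigr)\qquad(L\in\LL).
\end{equation}

Call a measurable operator $G(w)=G(\tau,x,Jw)$ \emph{admissible} if $G(0)\in L^p$ and $G(v)-G(w)\le\cL^+(v-w)$ for all jets. Let $\cS$ consist of those $w\in C(\overline Q)$ for which
\begin{equation}\label{eq:class}
 \cL^-w\le h,\qquad \cL^+w\ge-h
\end{equation}
in the viscosity sense, for some $h\in L^p$. This class contains $X_p$ and all viscosity solutions of admissible equations that are continuous on $\overline Q$. It is preserved by scalar multiplication and by adding functions in $X_p$. We never subtract two general members of $\cS$, because the difference need not lie in $\cS$.

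\begin{proposition}[Known results]\label{prop:known}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Each $w\in\cS$ has a second-order parabolic Taylor expansion almost everywhere. The resulting jet agrees with the Sobolev jet if $w\in X_p$. For admissible $G$, each of the inequalities $G(w)\le0$ and $G(w)\ge0$ holds in the viscosity sense if and only if it holds almost everywhere.
\item If $w\in\cS$, $h\in L^p$, and $\cL^-w\le h$ a.e., then $\sup_Qw\le\sup_{\partial_pQ}w^++C\norm{h^+}_{d+1}$.
\item Functions with boundary values $g$ that satisfy \eqref{eq:class} with $\norm h_p\le M$ form a precompact subset of $C(\overline Q)$.
\item Let $G_j,G$ be admissible, with $G_j(\phi)\to G(\phi)$ in $L^p$ for every test function $\phi$. A uniform limit of viscosity solutions of $G_j=0$ is a viscosity solution of $G=0$.
\item If $A^\alpha(\tau,x)$ is continuous, then \eqref{eq:HJB} is uniquely solvable in $\mathcal X_p$, even when only $\bar f=\sup_\alpha|f^\alpha|\in L^p$, and $\norm u_{X_p}\le C(\norm g_{X_p}+\norm{\bar f}_p)$. In particular, each equation $\cL^\pm w=h$ has a solution $w\in X_p^0$, and $\norm w_{X_p}\le C\norm h_p$.
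\item There are $\gamma_0\in(0,1]$ and $C$, depending on $d,\nu,K$, such that if $L\in\LL'$, $w\in W^{2,1}_{d+1}((0,2)\times B_1)$, $w\ge0$, and $Lw\ge0$, then
\[
 |\{Lw\ge t\}\cap((0,1)\times B_1)|\le C\,(w(2,0)/t)^{\gamma_0}\qquad(t>0).
\]
\end{enumerate}
\end{proposition}

Parts (a)--(d) are from \cite{CKS}; for (a), see Sections 3 and 4 there. Part (b) is the Aleksandrov--Krylov maximum principle. Part (e) is \cite[Theorem 1.1]{DKL}, and (f) is \cite[Theorem 1.2]{Kr12} with time reversed. These results, and the lemmas below, apply on any smooth cylinder.

The next lemma follows Krylov's cut-off construction of extremal solutions \cite{Kr17}.

\begin{lemma}[The largest solution]\label{lem:max}
For $L\in\LL$ and $f\in L^p$, there is a viscosity solution $w\in\cS$ of $Lw=f$ with boundary values $g$ such that $v\le w$ for every $v\in\cS$ with boundary values $g$ and $Lv\le f$ a.e.
\end{lemma}
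\begin{proof}
For $j\ge1$ consider the Bellman equation
\[
 \min\{L\phi-f,\ \cL^-\phi+j\}=0,\qquad \phi\in\mathcal X_p.
\]
Every solution satisfies $-j\le\cL^-\phi\le|f|$. By (e), its $X_p$ norm has a bound that does not depend on the regularity of $A$. Approximate $A$ almost everywhere by continuous matrices, solve by (e), and pass to the limit by (d) and (a). This gives a solution $\phi_j$.

The functions $\phi_j$ satisfy \eqref{eq:class} with $h=|f|$. By (c), a subsequence converges uniformly to some $w$, and $Lw=f$ by (d). If $v$ is as in the statement, then $L(v-\phi_j)\le0$. Hence $v\le\phi_j$ by (b), and so $v\le w$.
\end{proof}

\begin{lemma}[Global growth estimate]\label{lem:growth}
Put $\epsilon=\gamma_0/(1+2\gamma_0)$. If $L\in\LL'$, $w\in X_p$, $w\ge0$, and $Lw\ge0$, then
\[
 |\{Lw\ge t\}|\le C(\norm w_1/t)^\epsilon\qquad(t>0).
\]
Consequently, for measurable $\Gamma\subset Q$, the solution $\psi_\Gamma\in X_p^0$ of $\cL^+\psi_\Gamma=\mathbf1_\Gamma$ satisfies
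\begin{equation}\label{eq:psi}
 \psi_\Gamma\ge0,\qquad |\Gamma|\le C\norm{\psi_\Gamma}_1^\epsilon.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Gamma=\{Lw\ge t\}$, $m=\norm w_1/t$, and $0<r\le1$. For $z=(\tau,x)$ with $(\tau-2r^2,\tau)\times B_r(x)\subset Q$, rescaling (f) gives
\[
 \bigl|\Gamma\cap\bigl((\tau-2r^2,\tau-r^2)\times B_r(x)\bigr)\bigr|
 \le Cr^{d+2}\bigl(w(z)/(r^2t)\bigr)^{\gamma_0}.
\]
Integrate over all such $z$. A point $(\sigma,y)$ with $r^2<\sigma<T-2r^2$ and $\operatorname{dist}(y,\partial\Omega)>2r$ is counted for a set of $z$ of measure $|B_1|r^{d+2}$. The other points of $Q$ have total measure at most $Cr$. Jensen's inequality therefore yields
\[
 |\Gamma|\le Cr+Cr^{-2\gamma_0}m^{\gamma_0}.
\]
If $0<m\le1$, take $r=m^\epsilon$. The other cases are trivial.

The function $\psi_\Gamma$ is nonnegative by (b). It solves $L\psi_\Gamma=\mathbf1_\Gamma$ for some $L\in\LL'$, by measurable selection. This proves \eqref{eq:psi}.
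\end{proof}

The following is a form of the Hessian estimate of Evans \cite{Evans} and Lin \cite{Lin}, proved by the argument in \cite{Kr12}.

\begin{lemma}[Weak estimate for the jet]\label{lem:jet}
Let $w\in\cS$ and $L\in\LL$, and suppose that $Lw\ge-h$ a.e., where $0\le h\in L^p$. With $M=\norm w_\infty+\norm h_p$,
\[
 |\{|Jw|>t\}|\le C(M/t)^\epsilon\quad(t>0),\qquad \int_Q|Jw|^{\epsilon/2}\le CM^{\epsilon/2}.
\]
\end{lemma}
\begin{proof}
Let $\chi\in X_p^0$ solve $\cL^-\chi=h$, and put $W=w+\chi+\norm w_\infty$. Then $0\le W\le CM$ and $LW\ge0$. By \eqref{eq:slack},
\[
 \cL^+W\ge0,\qquad |JW|\le C(\cL^+W+W).
\]
Let $\Gamma=\{\cL^+W\ge t\}$. Since $\cL^-(t\psi_\Gamma-W)\le t\mathbf1_\Gamma-\cL^+W\le0$, part (b) gives $t\psi_\Gamma\le W$. Thus $|\Gamma|\le C(M/t)^\epsilon$ by \eqref{eq:psi}. Chebyshev's inequality controls $W$ and $J\chi$, which proves the first bound. The second follows by integration in $t$.
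\end{proof}

We shall also use an elementary interpolation. Suppose that $R,h\ge0$, that $0\le\delta\le C$, and that $|\{R>t\}|\le C(\delta/t)^\epsilon$ for all $t>0$. For $1\le q<q'$, splitting $Q$ at the level $R=\delta^{1/2}$ and applying H\"older's inequality gives
\begin{equation}\label{eq:interp}
 \norm{\min\{R,h\}}_q\le C(1+\norm h_{q'})\,\delta^\theta,\qquad
 \theta=\frac\epsilon2\Bigl(\frac1q-\frac1{q'}\Bigr)\in(0,1).
\end{equation}

\section{Convergence of the Values and Their Derivatives}\label{sec:convergence}
Write $L_n=L^{\alpha_n}$, $f_n=f^{\alpha_n}$, and
\[
 R_n=-F(u^n),\qquad d_n=\norm{u^{n+1}-u^n}_1.
\]
We use two properties of $F$. The first is
\begin{equation}\label{eq:tangent}
 F(w)\le L_nw-f_n,\quad\text{with equality for }w=u^n.
\end{equation}
The second is that for any $v,w$ there are $L,\widetilde L\in\LL$ with
\begin{equation}\label{eq:secant}
 L(v-w)\le F(v)-F(w)\le\widetilde L(v-w).
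\end{equation}
Here $L$ and $\widetilde L$ come from policies that are optimal for $v$ and for $w$. With Section~\ref{sec:entropy} in mind, after Lemma~\ref{lem:improve} we use only that $f_n$ is bounded in $L^{2p}$.

\begin{lemma}[Quantitative policy improvement]\label{lem:improve}
The iterates exist and are uniformly bounded. For $n\ge1$ we have $R_n\ge0$, $u^{n+1}\ge u^n$, and
\begin{equation}\label{eq:improve}
 |\{R_n>t\}|\le C(d_n/t)^\epsilon\qquad(t>0).
\end{equation}
\end{lemma}
\begin{proof}
Existence follows from Lemma~\ref{lem:max}, Proposition~\ref{prop:known}(a), and measurable selection. Comparison with $\pm(\norm g_\infty+K\tau)$ gives the bound. By \eqref{eq:tangent}, $F(u^n)\le L_{n-1}u^n-f_{n-1}=0$ a.e.

Let $\Gamma=\{R_n>t\}$. The function $v=u^n+t\psi_\Gamma$ belongs to $\cS$, has boundary values $g$, and satisfies
\[
 L_nv\le f_n-R_n+t\mathbf1_\Gamma\le f_n\quad\text{a.e.}
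\]
By maximality, $u^{n+1}\ge u^n+t\psi_\Gamma$. Now apply \eqref{eq:psi}.
\end{proof}

The residual $R_n$ is not known to be integrable. The next lemma needs only a truncation of it.

\begin{lemma}[Comparison with strong subsolutions and supersolutions]\label{lem:compare}
Let $Q'\subset Q$ be a smooth cylinder, $\phi\in W^{2,1}_p(Q')$, and $n\ge1$. There is $\theta\in(0,1)$, depending only on $d,\nu,K,p$, such that
\begin{align*}
 F(\phi)\ge0\text{ in }Q'\quad&\Longrightarrow\quad
 \sup_{Q'}(u^n-\phi)\le\sup_{\partial_pQ'}(u^n-\phi)^+,\\
 F(\phi)\le0\text{ in }Q'\quad&\Longrightarrow\quad
 \sup_{Q'}(\phi-u^n)\le\sup_{\partial_pQ'}(\phi-u^n)^++C\bigl(1+\norm\phi_{W^{2,1}_p(Q')}\bigr)d_n^\theta.
\end{align*}
\end{lemma}
\begin{proof}
In the first case, $L_{n-1}(u^n-\phi)\le-F(\phi)\le0$ by \eqref{eq:tangent}, and the maximum principle applies.

In the second case, \eqref{eq:secant} gives $\cL^-(\phi-u^n)\le R_n$. The previous evaluation gives a second bound,
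\[
 \cL^-(\phi-u^n)\le L_{n-1}(\phi-u^n)\le h_n:=|L_{n-1}\phi-f_{n-1}|.
\]
Hence $\cL^-(\phi-u^n)\le\min\{R_n,h_n\}\in L^p(Q')$. Apply the maximum principle, and then \eqref{eq:interp} with $q=d+1$ and $q'=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Monotonicity and Proposition~\ref{prop:known}(c) show that $u^n$ converges uniformly to some $u$. In particular $d_n\to0$, and Lemma~\ref{lem:compare} holds for $u$ without the error term.

Suppose that $u$ is not a supersolution. Then a test function $\phi$ touches $u$ from below at some $(\tau_0,x_0)$ and satisfies $F(\phi)\le-\eta<0$ a.e.\ on a cylinder $Q'=(\tau_0-r^2,\tau_0)\times B_r(x_0)$. For small $\mu>0$, the function
\[
 \widetilde\phi=\phi+\mu\bigl(r^2-|x-x_0|^2-(\tau_0-\tau)\bigr)
\]
satisfies $F(\widetilde\phi)\le0$. It lies below $u$ on $\partial_pQ'$ and above $u$ at $(\tau_0,x_0)$, contrary to the lemma. The subsolution property is proved symmetrically. Thus $u\in\cS$ and $F(u)=0$ a.e.

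We next show that $Ju^n\to Ju$ in measure. Since $u^n-u$ need not belong to $\cS$, we argue locally. Put $Q_r=(\tau_0-r^2,\tau_0+r^2)\times B_r(x_0)$. At almost every $(\tau_0,x_0)$, the function $u$ has a Taylor polynomial $P$, and $Ju$ is approximately continuous with respect to the cylinders $Q_r$. Fix such a point. The function $F(P)$ is bounded, and $|F(P)|\le C|JP-Ju|$ a.e. Therefore, as $r\to0$,
\begin{equation}\label{eq:blow}
 r^{-2}\sup_{Q_r}|u-P|+\Bigl(|Q_r|^{-1}\int_{Q_r}|F(P)|^p\Bigr)^{1/p}\longrightarrow0.
\end{equation}
By \eqref{eq:secant}, some $\widetilde L\in\LL$ satisfies $\widetilde L(u^n-P)\ge-R_n-|F(P)|$. Also $L_{n-1}(u^n-P)\ge-k_n$, where $k_n=|f_{n-1}-L_{n-1}P|$ is bounded in $L^{2p}$. Choosing between these operators pointwise, we obtain $L\in\LL$ with
\[
 L(u^n-P)\ge-\min\{R_n,k_n\}-|F(P)|.
\]
The minimum tends to zero in $L^p$ by \eqref{eq:interp}. Rescale $Q_r$ to a unit cylinder and apply Lemma~\ref{lem:jet} to $r^{-2}(u^n-P)$. Together with \eqref{eq:blow} and approximate continuity, this gives, for every $t>0$,
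\[
 \limsup_{n\to\infty}|\{|Ju^n-Ju|>t\}\cap Q_r|=o(|Q_r|)\qquad(r\to0).
\]
For any $\eta>0$, Vitali's theorem covers $Q$, up to measure $\eta$, by finitely many disjoint cylinders on which the left side is at most $\eta|Q_r|$. Hence $Ju^n\to Ju$ in measure.

Finally, Lemma~\ref{lem:jet} gives $|\{|Ju^n|>t\}|\le Ct^{-\epsilon}$ uniformly in $n$. The convergence therefore holds in $L^s$ with $s=\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $v\in\mathcal X_p$ solve \eqref{eq:HJB}. Lemma~\ref{lem:compare}, with $Q'=Q$, gives $0\le v-u^n\le Cd_n^\theta$. Thus $v=u$. Put $E_n=\norm{u-u^n}_1$. Since $d_n=E_n-E_{n+1}$,
\begin{equation}\label{eq:recursion}
 E_n-E_{n+1}\ge cE_n^{1+m},\qquad m=1/\theta-1>0.
\end{equation}
While $E_{n+1}>0$, convexity of $t\mapsto t^{-m}$ gives $E_{n+1}^{-m}\ge E_n^{-m}+cm$. Hence
\[
 d_n\le E_n\le Cn^{-1/m},\qquad \norm{u-u^n}_\infty\le Cn^{-\theta/m}.
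\]
The function $e=u-u^{n+1}$ belongs to $\cS$ and satisfies $L_ne=L_nu-f_n\ge0$. Lemma~\ref{lem:jet}, with $h=0$, bounds $Je$ by $\norm e_\infty$ and gives the rate for the jets. The function $L_nu-f_n$ is bounded in $L^p$ and is at most $C|Je|$. So \eqref{eq:interp} bounds its $L^{d+1}$ norm by $C\norm e_\infty^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
We use the following facts from \cite[Theorem 2.2, Lemmas 3.1, 3.2, 4.1]{Miao}. The iterates increase to $u$ and are bounded. For $n\ge1$,
\[
 L_n(u^{n+1}-u^n)=R_n\ge0,\qquad \norm{R_n}_{p_*}\le C,\qquad
 \norm{u^n-u}_{X_2}\le C\norm{R_n}_2.
\]
The inverse $L_n^{-1}:L^2\to X_2^0$ preserves nonnegativity. It is the strong limit of the inverses of operators $L_{n,j}$ with smooth coefficients and common structural bounds.

Let $\Gamma=\{R_n>t\}$. The functions $L_{n,j}^{-1}\mathbf1_\Gamma$ are nonnegative and lie in $X_p$. Lemma~\ref{lem:growth} and passage to the limit give $|\Gamma|\le C\norm{L_n^{-1}\mathbf1_\Gamma}_1^\epsilon$. Since $u^{n+1}-u^n\ge tL_n^{-1}\mathbf1_\Gamma$, we recover \eqref{eq:improve}. Apply \eqref{eq:interp} with $h=R_n$, $q=2$, and $q'=p_*$ to obtain
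\[
 \norm{u^n-u}_{X_2}\le C\norm{R_n}_2\le Cd_n^\theta.
\]
This implies \eqref{eq:recursion}, so $d_n\le Cn^{-1/m}$, and the claim follows.
\end{proof}

\section{Entropy Regularization}\label{sec:entropy}
Let $\mu$ be a probability measure on $U$. As in \cite[Assumption 5.1]{Miao}, suppose that one of two conditions holds. Either $U$ is finite and $\mu$ charges every action, or $U\subset\R^m$, the coefficients are uniformly Lipschitz in $\alpha$, and $\mu(B_r(\alpha))\ge cr^m$ for $\alpha\in U$ and small $r$. For $0<\lambda\le\overline\lambda$, put
\[
 F_\lambda(w)=\min_\pi\bigl\{L^\pi w-f^\pi+\lambda\KL(\pi\|\mu)\bigr\}.
\]
Here $\pi$ ranges over probability measures on $U$, and the superscript denotes averaging. The minimizer is the Gibbs measure $\pi_w$. The pointwise estimate \cite[Lemma 5.3]{Miao}, whose proof does not use Assumption~\ref{ass:structure}, gives
\begin{equation}\label{eq:entropy}
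 0\le\lambda\KL(\pi_w\|\mu)\le F_\lambda(w)-F(w)
 \le C\lambda\bigl(1+|\log\lambda|+\log(1+|Jw|)\bigr).
\end{equation}
The regularized iteration takes $\pi_n=\pi_{u^n}$, $L_n=L^{\pi_n}$, and $f_n=f^{\pi_n}-\lambda\KL(\pi_n\|\mu)$.

\begin{theorem}[Regularized iteration]\label{thm:entropy}
Under Assumption~\ref{ass:coeff} and the conditions above, Theorem~\ref{thm:main} holds for $F_\lambda$, with $L_n,f_n$ in place of $L^{\alpha_n},f^{\alpha_n}$. The rates are uniform in $\lambda\le\overline\lambda$ under Assumption~\ref{ass:structure}, and also when $A^\alpha(\tau,x)$ is continuous. In the latter case the iterates $u^n_\lambda$ and the solution $u$ of \eqref{eq:HJB} satisfy
\[
 \norm{u^n_\lambda-u}_\infty\le C\bigl(n^{-\beta}+\lambda(1+|\log\lambda|)\bigr).
\]
\end{theorem}
\begin{proof}
The variational formula gives \eqref{eq:tangent} and \eqref{eq:secant} for $F_\lambda$. The source $f_0$ is bounded, so $u^1$ exists and is bounded. Suppose that $u^1\le\dots\le u^n$ have been constructed. Since $f_{n-1}\le K$, we have $u^n\le\norm g_\infty+KT$ and $L_{n-1}(-u^n)\ge-K$. Lemma~\ref{lem:jet} yields
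\[
 |\{|Ju^n|>t\}|\le Ct^{-\epsilon},
\]
uniformly in $n$ and $\lambda$. Thus $\log(1+|Ju^n|)$ has exponential tails, and \eqref{eq:entropy} bounds $f_n$ in $L^{2p}$. It follows that $u^{n+1}$ exists. The proof of Lemma~\ref{lem:improve} gives $u^{n+1}\ge u^n$ and \eqref{eq:improve}. The rest of Section~\ref{sec:convergence} applies unchanged. For part (iii), the required bounds are given uniformly in $\lambda$ by \cite[Theorem 5.2]{Miao}.

Now let $A^\alpha(\tau,x)$ be continuous, and let $u_\lambda$ be the limit from part (i). The tail bound passes to $Ju_\lambda$. By \eqref{eq:entropy}, the function $h=-F(u_\lambda)$ satisfies $\norm h_p\le C\lambda(1+|\log\lambda|)$. Proposition~\ref{prop:known}(e) provides $v\in\mathcal X_p$ with $F(v)=-h$. By \eqref{eq:secant} and the maximum principle, $u_\lambda=v$ and $\norm{u_\lambda-u}_\infty\le C\norm h_p$. In particular $u_\lambda$ is bounded in $X_p$, so part (ii) applies uniformly.
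\end{proof}

\section{Failure of Geometric Convergence}\label{sec:slow}
If a function oscillates rapidly in $x_1$, its Laplacian can vary while its time derivative stays nearly constant. Oscillation in $\tau$ has the opposite effect. We regard $V=\Delta w$ as a voltage and $I=w_\tau$ as a current. The two oscillations then act as series and parallel connections. We first build circuits on which Howard iteration is slow, and then realize them in \eqref{eq:model}.

\subsection{Networks and Timers}
A \emph{network} is a finite rooted binary tree with the following data. Each leaf carries a \emph{rest line} $I=aV$ with $a>0$. It may also carry a second line $I=a'V+f'$, where $0<a'\ne a$ and $f'<0$. Each interior node is marked series or parallel and has a weight $\theta\in(0,1)$.

An \emph{operating point} assigns a pair $\xi=(V,I)$ to every node, in such a way that each interior node and its two children satisfy
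\begin{equation}\label{eq:nodes}
 \xi=\theta\xi_1+(1-\theta)\xi_2,\qquad
 I_1=I_2\ \text{(series)},\qquad V_1=V_2\ \text{(parallel)}.
\end{equation}
A \emph{state} selects one line at each leaf, and its operating points are those lying on the selected lines. In a given state, the possible pairs at each node form a line $V=rI+E$. Indeed, a series node averages the values of $r$, a parallel node averages those of $1/r$, and in both cases $E$ is a convex combination of $E_1$ and $E_2$. The current at the root, called the \emph{input}, therefore determines the operating point.

In a \emph{step}, the network receives an input, and each leaf selects the line that is higher at its present voltage. Equivalently, a leaf switches exactly when its point lies below its other line. Whenever we assert that a step occurs, we include the assertion that there are no ties.

The \emph{dual} network is obtained by exchanging series and parallel and applying $(V,I)\mapsto(-I,-V)$ to all lines. This map sends $I=aV+f$ to $I=V/a+f/a$. It preserves \eqref{eq:nodes} and the property of lying below a line, so it carries steps to steps.

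\begin{definition}[Timer]\label{def:timer}
Fix $\eta\in(0,1/10]$. An input is \emph{quiet} if $-200\le I\le1/2$, and is a \emph{trigger} if $3\le I\le4$. Let $\sigma_0=\sigma_{N+1}$ be the state that selects all rest lines. A network is an \emph{$N$-timer} if it has states $\sigma_1,\dots,\sigma_N$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item the root line of $\sigma_0$ is $V=rI$ with $|r-2|\le\eta$;
\item for $1\le n\le N$, the root line of $\sigma_n$ is $V=rI+E$ with $|r-1|\le\eta$ and $|E-1|\le\eta$;
\item every trigger takes $\sigma_0$ to $\sigma_1$;
\item every quiet input preserves $\sigma_0$ and takes $\sigma_n$ to $\sigma_{n+1}$ for $1\le n\le N$.
\end{enumerate}
\end{definition}

\begin{proposition}[Long timers with fixed slopes]\label{prop:timer}
There are $\eta$, a finite set $U\subset[\Lambda^{-1},\Lambda]$, and $C_0\ge1$ with the following property. For each $k\ge0$ there is an $N_k$-timer $\cN_k$, where $N_k=5\cdot2^k-4\ge2^k$, of depth at most $7k+2$ and with all slopes in $U$. Its intercepts, and its operating points in any state with input $|I|\le4$, are bounded by $C_0^{k+1}$.
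\end{proposition}
\begin{proof}
We build a $(2N+4)$-timer from an $N$-timer $\cN$. The circuit amplifies its trigger, runs the dual of $\cN$, and then runs $\cN$. Throughout this time one leaf holds the output fixed.

\emph{The circuit.} Multiply the voltage at each node by the product of the weights assigned to its branch at the series nodes above it. Multiply the current by the corresponding product for parallel nodes. In these \emph{circuit variables}, \eqref{eq:nodes} becomes Kirchhoff's laws: voltages add in series and currents add in parallel. We write $+$ for series and $\parallel$ for parallel.

Let $R_1$ and $R_2$ be leaves with the single lines $V=I$ and $V=I/2$ in circuit variables. For small $\varepsilon>0$, define four more leaves, also in circuit variables. A leaf is \emph{on} when it uses its second line.
\begin{center}
\begin{tabular}{cllll}
\toprule
leaf & rest line & second line & turns on if & turns off if\\
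\midrule
$\sA$ & $I=\varepsilon V$ & $V=1+\varepsilon I$ & $V>1$ & $I<0$\\
$\sB$ & $I=\varepsilon V$ & $V=2+10^{-6}I$ & $V>2$ & $I<0$\\
$\sC$ & $I=\varepsilon V$ & $V=1600+\varepsilon I$ & $V>1600$ & $I<0$\\
$\sD$ & $V=\varepsilon I$ & $I=-140000+\varepsilon V$ & $I<-140000$ & $V>0$\\
\bottomrule
\end{tabular}
\end{center}
The last two columns give the switching tests at $\varepsilon=0$. The exact tests depend continuously on $\varepsilon$; for $\sA$ they are $V>1+\varepsilon I$ and $I<\varepsilon V$. The new network is
\begin{equation}\label{eq:circuit}
 R_1+\Bigl(\sA\parallel\Bigl(\sD+\bigl(\sB\parallel\bigl(R_2+(\sC\parallel(\cN^-+\cN^+))\bigr)\bigr)\Bigr)\Bigr).
\end{equation}
Here $\cN^+$ is $\cN$ with intercepts multiplied by $8000$, and $\cN^-$ is the dual of $\cN$ with intercepts multiplied by $160000$. At the root, give weight $1/5$ to the bracket. Give weight $1/2$ to both branches of every other new node. The circuit variables at the roots of $\cN^\pm$ are then $(V/40,I/8)$. For the nominal values $r=2$ in (i) and $r=E=1$ in (ii), the two subnetworks behave as follows in circuit variables.
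\begin{center}
\small
\begin{tabular}{cllll}
\toprule
 & at rest & running & quiet & trigger\\
\midrule
$\cN^+$ & $V=0.4I$ & $V=0.2I+200$ & $-2\cdot10^5\le I\le500$ & $3000\le I\le4000$\\
$\cN^-$ & $V=0.1I$ & $V=0.2I+4000$ & $-2000\le V\le8\cdot10^5$ & $-16000\le V\le-12000$\\
\bottomrule
\end{tabular}
\end{center}

\emph{The steps in the limiting circuit.} Take $\varepsilon=0$ and the nominal lines. Let $I$ be the input, $j$ the current through $\sD$, and $i$ the current through $\cN^-+\cN^+$. In each of the following states, Kirchhoff's laws have a unique solution.
\begin{center}
\small
\begin{tabular}{clccccl}
\toprule
row & on or running & $j$ & $i$ & $V_\sB$ & $V_\sC$ & change\\
\midrule
1 & none & $I$ & $I$ & $I$ & $I/2$ & $\sA,\sB$ on if triggered\\
2 & $\sA,\sB$ & $1-10^6$ & $1$ & $1$ & $1/2$ & $\sB$ off, $\sD$ on\\
3 & $\sA,\sD$ & $-140000$ & $j$ & $j$ & $j/2$ & $\sD$ off, $\cN^-$ starts\\
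4 & $\sA,\cN^-$ & $-3999/1.1$ & $j$ & $1$ & $1-j/2$ & $\sC$ on\\
5 & $\sA,\sC,\cN^-$ & $-3198$ & $-4000$ & $1$ & $1600$ & none\\
6 & $\sA,\sC$ & $-3198$ & $3200$ & $1$ & $1600$ & $\sC$ off, $\cN^+$ starts\\
7 & $\sA,\cN^+$ & $-248.75$ & $j$ & $1$ & $1-j/2$ & none\\
8 & $\sA$ & $1$ & $1$ & $1$ & $1/2$ & $\sA$ off\\
\bottomrule
\end{tabular}
\end{center}
We check the last column. In row 1, $V_\sA=V_\sB=I$. A quiet input changes nothing, and a trigger turns on exactly $\sA$ and $\sB$. In the other rows the input is quiet, and the following observations determine every switch.
\begin{itemize}[leftmargin=*]
\item The current through $\sA$ is $I-j$. It is positive in rows 2--7 and negative in row 8.
\item When $\sB$ or $\sC$ is on, its current is $j-i$. This is negative in rows 2 and 6, and positive in row 5.
\item The leaf $\sD$ turns on only in row 2. In row 3 its voltage is $1-V_\sB>0$.
\item When $\sB$ is off, $V_\sB<2$. When $\sC$ is off, $V_\sC<1600$, except in row 4, where $V_\sC>1800$.
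\item In row 3, $\cN^-$ has voltage $-14000$. In row 6, $\cN^+$ has current $3200$. These values are interior to the trigger windows. All other inputs to $\cN^\pm$, including those in row 1, are interior to the quiet windows.
\end{itemize}
After a trigger, rows 2, 3, 6, and 8 therefore last one step each. Rows 4 and 5 together last $N$ steps, and row 7 lasts $N$ steps. The network returns to rest after $2N+4$ steps.

\emph{Perturbation.} The table involves eight nonsingular linear systems. Their coefficients depend continuously on $\varepsilon$ and on the parameters $r,E$ of the two subnetworks. All the inequalities above are strict, and the inputs range over compact sets. Hence the same steps occur whenever $\eta$ and $\varepsilon$ are below thresholds that do not depend on $\cN$ or $N$. Fix such an $\eta$.

At $\varepsilon=0$, the root line in rows 2--8 is exactly $V=I+1$, whatever the lines of $\cN^\pm$ may be. If $\cN$ has rest line $V=rI$, the new rest line is
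\[
 V=\Bigl(\frac32+\frac r5+\frac1{5r}\Bigr)I,
\]
and this coefficient is within $\eta/5$ of $2$. Conditions (i) and (ii) therefore hold for one sufficiently small $\varepsilon$, again independent of $\cN$. Thus \eqref{eq:circuit} is a $(2N+4)$-timer with the same $\eta$.

\emph{The induction.} For small $\varepsilon$, the circuit $\cN_0=R_1+(\sA\parallel R_1)$, with weights $1/2$, is a $1$-timer. Indeed, at $\varepsilon=0$ its leaf $\sA$ has voltage $I$ when off and current $I-1$ when on. Obtain $\cN_{k+1}$ from $\cN_k$ by \eqref{eq:circuit}.

In the original variables, each level adds leaves from a fixed list and either keeps or inverts the old slopes. So all slopes lie in a fixed finite set $U\subset[\Lambda^{-1},\Lambda]$. The depth grows by $7$ at each level, and the largest intercept $B$ grows by a bounded factor. Every node has $\Lambda^{-1}\le r\le\Lambda$ and $0\le E\le\Lambda B$. Since a child shares one coordinate with its parent, $|\xi_{\rm child}|\le C_\Lambda(|\xi_{\rm parent}|+B)$. This gives the bound $C_0^{k+1}$.
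\end{proof}

\subsection{Realization by Oscillating Rewards}
\begin{lemma}[Simultaneous lamination]\label{lem:laminate}
Consider a network of depth $D$ and an open set $\cO\subset Q$. Let $\xi^0(z),\dots,\xi^N(z)$ be operating points that are continuous in $z\in\cO$ and bounded by $B>0$. For every $\delta>0$, there are $\phi^0,\dots,\phi^N\in X_\infty$, compactly supported in $\cO$, and one measurable map $\ell$ from $\cO$ to the leaves, such that for all $n$,
\[
 \norm{\phi^n}_{X_\infty}\le CDB,\qquad
 \norm{\phi^n}_\infty+\norm{\xi^n_{\rm root}+(\Delta\phi^n,\phi^n_\tau)-\xi^n_\ell}_{L^p(\cO)}\le\delta.
\]
\end{lemma}
\begin{proof}
We use induction on $D$; the case $D=0$ is trivial. Let $\theta$ be the weight at the root. Choose a $1$-periodic function $h\in C^{1,1}$ with $h''=1-\theta$ on $(0,\theta)$ and $h''=-\theta$ on $(\theta,1)$.

If the root is a series node, approximate $V^n_1-V^n_2$ in $L^p$ by $\chi^n\in C_c^\infty(\cO)$ with $|\chi^n|\le2B$. The function $\rho^2\chi^nh(x_1/\rho)$ has Laplacian $\chi^nh''(x_1/\rho)+O(\rho)$ and time derivative $O(\rho^2)$. If the root is a parallel node, approximate $I^n_1-I^n_2$ instead and use $\rho\chi^nh'(\tau/\rho)$. This has time derivative $\chi^nh''(\tau/\rho)+O(\rho)$ and spatial derivatives $O(\rho)$.

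In either case the two values of $h''$ divide $\cO$, up to a null set, into open sets $\cO_1,\cO_2$ that do not depend on $n$. By \eqref{eq:nodes}, the perturbation changes $\xi^n_{\rm root}$ into $\xi^n_i$ on $\cO_i$, with an arbitrarily small $L^p$ error. For small $\rho$, its $X_\infty$ norm is at most $CB$ and its supremum is arbitrarily small. Apply the induction hypothesis to the two subtrees on $\cO_1$ and $\cO_2$, and add the perturbations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Take $U,\Lambda,C_0$ from Proposition~\ref{prop:timer}, and fix an integer $m\ge2$ with $2^m\ge2C_0$. Let $-\Delta\varphi=\kappa\varphi$ be the first Dirichlet eigenpair of $\Omega$, with $0<\varphi\le1$. Put
\[
 t_k=2^{-k}\min\{T,1,1/(4\kappa)\},\qquad
 \cO_k=(t_{k+1},t_k)\times\Omega,\qquad Q_k=(0,t_k)\times\Omega.
\]
At $z=(\tau,x)\in\cO_k$ we use the timer $\cN_k$, with its intercepts and input windows multiplied by $\omega(z)=\tau^m\varphi(x)$.

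\emph{The averaged iterates.} Set $\bar v^0=-7\omega/\kappa$. Then $\Delta\bar v^0=7\omega$. The point of the rest line with this voltage has current in $[3\omega,4\omega]$, so it is a trigger.

For $n\ge1$, let $V=r_{k,n}I+E_{k,n}$ be the root line of state $\sigma_n$ of $\cN_k$. Set $\bar v^n=-y_n(\tau)\varphi(x)$, where
\[
 r_{k,n}y_n'+\kappa y_n=E_{k,n}\tau^m\ \text{ on }(t_{k+1},t_k),\qquad y_n(0)=0.
\]
This defines $\bar v^n$ on every $Q_k$ with $N_k\ge n$. The pair $(\Delta\bar v^n,\bar v^n_\tau)$ lies on the scaled root line of $\sigma_n$. Since $r_{k,n},E_{k,n}\in[0.9,1.1]$, we have $0\le y_n\le\tau^{m+1}$, and therefore $\tau^m/2\le y_n'\le2\tau^m$. The current $\bar v^n_\tau\in[-2\omega,-\omega/2]$ is thus quiet, and
\begin{equation}\label{eq:macro}
 \norm{\bar v^n}_{L^1(Q_k)}\ge c_1t_k^{m+2}\qquad(1\le n\le N_k).
\end{equation}
These inputs determine operating points $\xi^n(z)$ of the states $\sigma_n$, for $0\le n\le N_k$, which are continuous on $\cO_k$. The operating points and the scaled intercepts are bounded by $B_k=C_02^{-k}$.

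\emph{The rewards.} Let $\delta_k>0$ be summable numbers, to be chosen below, and put $\bar\delta_k=\sum_{j\ge k}\delta_j$. Apply Lemma~\ref{lem:laminate} on each $\cO_k$ with accuracy $\delta_k$. We obtain functions $\phi_k^n$ and a leaf map $\ell$. Put
\[
 w^n=\bar v^n+\sum_{j:\,N_j\ge n}\phi^n_j.
\]
For $n\le N_k$, the function $w^n$ lies in $W^{2,1}_\infty(Q_k)$ and vanishes on $\partial_pQ_k$. Moreover,
\begin{equation}\label{eq:defect}
 \norm{\Delta w^n-V^n_\ell}_{L^p(Q_k)}\le\bar\delta_k,\qquad
 \norm{w^n_\tau-I^n_\ell}_{L^p(Q_k)}\le\bar\delta_k,
\end{equation}
where the second bound is asserted only for $n\ge1$.

Let $z\in\cO_k$ and $\alpha\in U$. If $\alpha$ is the slope of a line of the leaf $\ell(z)$, let $\hat f^\alpha(z)$ be the scaled intercept of that line. Otherwise put $\hat f^\alpha(z)=-3\Lambda B_k$. Then $\max_\alpha\hat f^\alpha=0$. For $|V|\le B_k$, the maximum of $\alpha V+\hat f^\alpha$ is attained only at slopes of the leaf.

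On $\cO_k$, choose $f^\alpha\in C_c^\infty(\cO_k)$ within $L^p$ distance $\delta_k$ of
\[
 \hat f^\alpha-w^0_\tau+\alpha\Delta w^0,
\]
and with no larger supremum norm. Put $f^\alpha=0$ elsewhere. These supremum norms tend to zero as $k\to\infty$, because $(k+1)B_k\to0$ and $m\ge2$. Hence $f^\alpha$ is continuous on $\overline Q$ and smooth for $\tau>0$.

\emph{The true iterates.} Let $u^n$ be the Howard sequence for \eqref{eq:model} with $u^0=0$, and let $u\in X_p^0$ be the solution. On $Q_0$, the functions $v^n=u^n+w^0$ and $v=u+w^0$ are the iterates and the solution for the rewards
\[
 \tilde f^\alpha=f^\alpha+w^0_\tau-\alpha\Delta w^0,
 \qquad \|\tilde f^\alpha-\hat f^\alpha\|_{L^p(Q_k)}\le\bar\delta_k.
\]
Since $\max_\alpha\hat f^\alpha=0$, the maximum principle on $Q_k$ gives $\norm v_{L^\infty(Q_k)}\le C\bar\delta_k$.

Fix $k$. We claim that, as $\bar\delta_k\to0$, for each $0\le n\le N_k$,
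\begin{equation}\label{eq:shadow}
 v^n-w^n\to0\ \text{ in }L^1(Q_k),\qquad
 \Delta v^n-V^n_\ell\to0\ \text{ in measure on }Q_k,
\end{equation}
uniformly over all laminations, smoothings, and choices of optimal actions. For $n=0$ this follows from $v^0=w^0$ and \eqref{eq:defect}.

Assume \eqref{eq:shadow} for some $n<N_k$. For each leaf of the network at $z$, take the gap between the largest and second largest values of $\alpha V^n+\hat f^\alpha$, computed for that leaf. Let $g_n(z)$ be the minimum of these gaps over all the leaves. Timers have no ties, so $g_n>0$ a.e.\ in $Q_k$. The function $g_n$ does not depend on the $\delta_j$ or on the laminations. Therefore the measure of
\[
 Z=\Bigl\{z\in Q_k:\ \Lambda|\Delta v^n-V^n_\ell|+\max_\alpha|\tilde f^\alpha-\hat f^\alpha|\ge g_n/2\Bigr\}
\]
tends to zero uniformly. Outside $Z$, the policy $\alpha_n$ is the slope selected by the leaf $\ell$ in state $\sigma_{n+1}$. There we have $I^{n+1}_\ell=\alpha_nV^{n+1}_\ell+\hat f^{\alpha_n}$. On $Z$, both sides of this identity are bounded by a fixed constant. By \eqref{eq:defect},
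\[
 \norm{(\partial_\tau-\alpha_n\Delta)(v^{n+1}-w^{n+1})}_{L^p(Q_k)}\le C\bigl(\bar\delta_k+|Z|^{1/p}\bigr).
\]
The function $v^{n+1}-w^{n+1}$ vanishes on $\partial_pQ_k$. The maximum principle and Lemma~\ref{lem:jet} now give \eqref{eq:shadow} for $n+1$. For the Sobolev iteration, use the uniform $X_2$ estimate \cite[Lemma 3.1]{Miao} instead. This proves the claim.

By \eqref{eq:macro} and \eqref{eq:shadow}, there is $\delta_k^*>0$, fixed before any lamination is chosen, such that $\bar\delta_k\le\delta_k^*$ implies
\[
 \norm{u^n-u}_{L^1(Q_k)}=\norm{v^n-v}_{L^1(Q_k)}\ge\tfrac12c_1t_k^{m+2}\qquad(1\le n\le N_k).
\]
The choice $\delta_j=2^{-j-1}\min_{k\le j}\delta_k^*$ meets all these conditions. Given $n\ge1$, choose $k$ with $2^{k-1}<n\le2^k$. Then $n\le N_k$ and $t_k\ge t_0/(2n)$. The theorem follows with $\gamma=m+2$.
\end{proof}

\section{Examples}\label{sec:examples}
The first example shows that the diffusivities in Theorem~\ref{thm:slow} cannot all be close together. The second shows that general matrices force us to leave Sobolev spaces.

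\begin{example}[Geometric convergence for moderate contrast]\label{ex:contrast}
Let $A^\alpha=a^\alpha I$ with $\underline a\le a^\alpha\le\overline a$, and let $b^\alpha=0$ and $c^\alpha=0$. For the Sobolev iteration, put $a_n=a^{\alpha_n}$ and $\delta_n=u^{n+1}-u^n$. Multiplying $\partial_\tau\delta_n-a_n\Delta\delta_n=R_n$ by $-\Delta\delta_n$ and integrating gives
\[
 \|a_n^{1/2}\Delta\delta_n\|_2\le\|a_n^{-1/2}R_n\|_2.
\]
Optimality of $\alpha_n$ for $u^n$ gives $0\le R_{n+1}\le(a_{n+1}-a_n)\Delta\delta_n$. Hence
\[
 \|a_{n+1}^{-1/2}R_{n+1}\|_2\le\frac{\overline a-\underline a}{(\overline a\,\underline a)^{1/2}}\,\|a_n^{-1/2}R_n\|_2.
\]
The iteration therefore converges geometrically in $X_2$ if $\overline a/\underline a<(3+\sqrt5)/2$.
\end{example}

\begin{example}[An iterate with a nonintegrable Hessian]\label{ex:stair}
Let $d\ge2$. We use a staircase laminate in the sense of \cite{CFM}; a stronger failure for elliptic equations in dimension three is proved in \cite{LST}. Write $\zeta=(-w_\tau,w_{x_1x_1},w_{x_2x_2})$. Call $\zeta$ \emph{mixed} if it has a positive and a negative entry, both of modulus at least $|\zeta|_\infty/16$. A mixed vector is orthogonal to some vector in $[1,33]^3$.

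Suppose that $\zeta$ is constant on an open set, that one of its entries has modulus $R$, and that the other second derivatives vanish. Add an oscillation as in Lemma~\ref{lem:laminate}, in the corresponding variable and with a cutoff $0\le\chi\le1$. This replaces the entry by $16R$ and by $-16R$, each on a fraction at least $0.45$ of the set. On the remaining part, the derivatives stay within distance $1$ of the segment between the two new values.

Start from $\zeta=R(1,1,-1)$. Split the three entries in order, continuing on the parts with signs $+,-,+$. During each splitting the other two entries have opposite signs, so all the segments are mixed. We reach $16R(1,-1,1)$ on a fraction $0.45^3>1.4/16$ of the set. This is a permutation of the original pattern, so the procedure can be repeated. After $k$ rounds starting from $R=1$, the average of $|D^2w|$ is at least $1.4^k$.

Take a smooth function that vanishes on $\partial_pQ$ and equals $-\tau+(x_1^2-x_2^2)/2$ on $(T/2,T)\times B$, where $B$ is a small ball. Perform sufficiently many rounds on each of a sequence of disjoint time slabs accumulating at $\tau=T$, with summable supremum norms. The result $w$ is continuous on $\overline Q$ and belongs to $W^{2,1}_\infty((0,T')\times\Omega)$ for all $T'<T$, but $D^2w\notin L^1(Q)$. Since the segments are mixed, there is a measurable matrix field $A$ with eigenvalues in $[1/33,33]$ for which $f=w_\tau-A:D^2w$ is bounded.

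Let $U$ be the set of symmetric matrices with eigenvalues in $[1/33,33]$. Take $A^\alpha=\alpha$, $f^\alpha=f-|\alpha-A|$, no lower-order terms, and $g=u^0=0$. The first policy is $A$, and the maximum principle on each $(0,T')\times\Omega$ gives $u^1=w$. The diffusion matrices are constant, so $u\in X_p$ and Theorem~\ref{thm:main}(ii) applies. Nevertheless $D^2(u^1-u)\notin L^1(Q)$.
\end{example}

\section{Conclusions}\label{sec:conclusions}
Uniform ellipticity and bounded measurable coefficients suffice for the convergence of Howard iteration in every dimension. For continuous diffusion matrices, and under the structural conditions of \cite{Miao}, the worst-case error is algebraic in the number of steps. The lower bound already holds for constant diffusivities and continuous rewards.

Three points remain unresolved. The exponents $\beta$ and $\gamma$ obtained here are far apart, and we do not determine the optimal exponent in terms of the ellipticity ratio. We prove no rate for measurable matrices when neither (ii) nor (iii) of Theorem~\ref{thm:main} applies. Finally, the rewards in Theorem~\ref{thm:slow} are not claimed to be smooth up to $\tau=0$, so a faster rate is not excluded for data that are smooth on $\overline Q$.

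\begingroup
\small
\begin{thebibliography}{99}
\bibitem{BMZ} O.~Bokanowski, S.~Maroso, H.~Zidani, Some convergence results for Howard's algorithm, \emph{SIAM J. Numer. Anal.} 47 (2009), 3001--3026.
\bibitem{CFM} S.~Conti, D.~Faraco, F.~Maggi, A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions, \emph{Arch. Ration. Mech. Anal.} 175 (2005), 287--300.
\bibitem{CKS} M.~G.~Crandall, M.~Kocan, A.~\'Swi\k{e}ch, $L^p$-theory for fully nonlinear uniformly parabolic equations, \emph{Comm. Partial Differential Equations} 25 (2000), 1997--2053.
\bibitem{DKL} H.~Dong, N.~V.~Krylov, X.~Li, On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains, \emph{St. Petersburg Math. J.} 24 (2013), 39--69; arXiv:1008.3374.
\bibitem{Evans} L.~C.~Evans, Some estimates for nondivergence structure, second order elliptic equations, \emph{Trans. Amer. Math. Soc.} 287 (1985), 701--712.
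\bibitem{Fea} J.~Fearnley, Exponential lower bounds for policy iteration, \emph{Proc. ICALP} (2010), 551--562.
\bibitem{Fri} O.~Friedmann, An exponential lower bound for the parity game strategy improvement algorithm as we know it, \emph{Proc. LICS} (2009), 145--156.
\bibitem{GGKTZ} D.~A.~Gomes, X.~Guo, Y.~Kim, H.~V.~Tran, Y.~P.~Zhang, Newton's method and policy iterations for viscous Hamilton--Jacobi equations, arXiv:2611.15678 (2026).
\bibitem{Howard} R.~A.~Howard, \emph{Dynamic Programming and Markov Processes}, MIT Press, 1960.
\bibitem{JM} S.~D.~Jacka, A.~Mijatovi\'c, On the policy improvement algorithm in continuous time, \emph{Stochastics} 89 (2017), 348--359.
\bibitem{KSS} B.~Kerimkulov, D.~\v Si\v ska, \L.~Szpruch, Exponential convergence and stability of Howard's policy improvement algorithm for controlled diffusions, \emph{SIAM J. Control Optim.} 58 (2020), 1314--1340.
\bibitem{Kr12} N.~V.~Krylov, Some $L_p$-estimates for elliptic and parabolic operators with measurable coefficients, \emph{Discrete Contin. Dyn. Syst. Ser. B} 17 (2012), 2073--2090; arXiv:1201.4573.
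\bibitem{Kr17} N.~V.~Krylov, Uniqueness for $L_p$-viscosity solutions for uniformly parabolic Isaacs equations with measurable lower order terms, arXiv:1710.09353 (2017).
\bibitem{LST} N.~Q.~Le, Q.~Sun, H.~V.~Tran, Unbounded variation solutions for uniformly elliptic equations in nondivergence form in dimension three, arXiv:2608.13380 (2026).
\bibitem{Lin} F.-H.~Lin, Second derivative $L^p$-estimates for elliptic equations of nondivergent type, \emph{Proc. Amer. Math. Soc.} 96 (1986), 447--451.
\bibitem{MWZ} J.~Ma, G.~Wang, J.~Zhang, Convergence analysis for entropy-regularized control problems: a probabilistic approach, \emph{SIAM J. Control Optim.} (2026).
\bibitem{Miao} L.~Miao, Global Sobolev convergence of Howard iteration for finite-horizon controlled diffusions, arXiv:2609.15607 (2026).
\bibitem{MS} S.~M\"uller, V.~\v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, \emph{Ann. of Math.} 157 (2003), 715--742.
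\bibitem{Nad} N.~Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997), 537--549.
\bibitem{PB} M.~L.~Puterman, S.~L.~Brumelle, On the convergence of policy iteration in stationary dynamic programming, \emph{Math. Oper. Res.} 4 (1979), 60--69.
\bibitem{SS} I.~Smears, E.~S\"uli, Discontinuous Galerkin finite element approximation of Hamilton--Jacobi--Bellman equations with Cordes coefficients, \emph{SIAM J. Numer. Anal.} 52 (2014), 993--1016.
\bibitem{TWZ} H.~V.~Tran, Z.~Wang, Y.~P.~Zhang, Policy iteration for exploratory Hamilton--Jacobi--Bellman equations, arXiv:2406.00612.
\end{thebibliography}
\endgroup
\end{document}
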